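# A short proof of the nonlocal Young's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the nonlocal Young's law of Maggi and Valdinoci, starting from the definition of a critical set. The Euler–Lagrange equation comes from expanding a quadratic functional. We then rescale at interior points of the interface, at the scale of their distance from the wall. One application of dominated convergence gives the contact angle condition as an absolutely convergent integral, and the same identity excludes tangential contact. The kernel need only be measurable.

## 1. The theorem

Fix $n\ge2$, $s\in(0,1)$, $\sigma\in(-1,1)$, a bounded open set $\Omega\subset\mathbb R^n$ with $C^1$ boundary, and $g\in C^0(\mathbb R^n)$. Let $K$ be an even measurable kernel such that, for some $\lambda$ and all $z\ne0$,

$$
0\le K(z)\le\lambda|z|^{-n-s}\qquad\text{and}\qquad K^*(z):=\lim_{r\to0^+}r^{n+s}K(rz)\ \text{ exists}.\tag{1}
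$$

The capillarity energy of a measurable set $E\subset\Omega$ is

$$
J(E)=\int_E\int_{\Omega\setminus E}K(x-y)\,dy\,dx+\sigma\int_E\int_{\Omega^c}K(x-y)\,dy\,dx+\int_Eg .
$$

The second term is finite because $\operatorname{dist}(\cdot,\partial\Omega)^{-s}\in L^1(\Omega)$. A set $E$ of finite energy is *critical* if $\frac{d}{dt}\big|_{t=0}J(f_t(E))=0$ for every smooth family of compactly supported diffeomorphisms with $f_0=\mathrm{Id}$, $f_t(\Omega)=\Omega$ and $|f_t(E)|=|E|$.

The *interface* of $E$ is

$$
\Sigma=\{x\in\Omega:\ 0<|E\cap B_r(x)|<|B_r|\ \text{ for all }r>0\}.
$$

We modify $E$ on a null set so that $1_E$ is locally constant on $\Omega\setminus\Sigma$. A point $x_0\in\partial\Omega\cap\overline\Sigma$ is a *regular contact point* if, near $x_0$, the set $\overline\Sigma$ is contained in a $C^{1,\alpha}$ hypersurface for some $\alpha\in(s,1)$. This covers the points of $\mathrm{Reg}_E\cap\partial\Omega$ in [MV], since a hypersurface with boundary extends locally across its boundary.

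Finally, write

$$
\mathbf H^K_{\partial F}(x)=\mathrm{p.v.}\int(1_{F^c}-1_F)(y)\,K(x-y)\,dy .
$$

**Theorem (nonlocal Young's law).** *Let $E$ be critical and let $x_0$ be a regular contact point. Let $\nu$ be the outer unit normal to $\Omega$ at $x_0$, and let $H=\{z\cdot\nu<0\}$.*

**(a)** *There is a unique unit vector $e=:\nu_E(x_0)$ such that, with $V=\{z\cdot e<0\}$, we have $(E-x_0)/r\to H\cap V$ in $L^1_{\rm loc}$ as $r\to0^+$. It satisfies*

$$
\int_{\{z\cdot\nu>1\}}\big(\sigma-\operatorname{sgn}(z\cdot e)\big)K^*(z)\,dz=0.\tag{2}
$$

**(b)** *Unless $K^*=0$ a.e., we have $e\neq\pm\nu$. In every case,*

$$
\mathbf H^{K^*}_{\partial(H\cap V)}(v)-(1-\sigma)\int_{H^c}K^*(v-y)\,dy=0\qquad\text{for all }v\in H\cap\partial V.\tag{3}
$$

**(c)** *Suppose $K^*(z)=|z|^{-n-s}$, as happens for $K(z)=1_{\{|z|<\varepsilon\}}|z|^{-n-s}$ with $0<\varepsilon\le\infty$. Write $e\cdot\nu=\cos(\pi-\theta)$ with $\theta\in(0,\pi)$. Then (3) is equivalent to*

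$$
\sigma=\Phi_s(\theta):=\frac{\int_0^\theta\sin^st\,dt-\int_\theta^\pi\sin^st\,dt}{\int_0^\pi\sin^st\,dt}.\tag{4}
$$

*This equation has a unique solution $\theta(s,\sigma)\in(0,\pi)$, which is independent of $n$ and $\varepsilon$ and strictly increasing in $\sigma$. Moreover,*

$$
\theta(s,0)=\frac\pi2,\quad \lim_{\sigma\to-1^+}\theta(s,\sigma)=0,\quad\lim_{\sigma\to1^-}\theta(s,\sigma)=\pi,\quad\lim_{s\to1^-}\cos\big(\pi-\theta(s,\sigma)\big)=\sigma .
$$

## 2. Earlier proofs, and what is new

The law is due to Maggi and Valdinoci [MV, Theorem 1.4], and the statement above contains all of their theorem. They assume that $K$ is $C^2$ away from the origin, with bounds on two derivatives. Their proof has three stages.

1. They derive a weak Euler–Lagrange equation by Taylor expanding the kernel, correcting the volume with the implicit function theorem. They obtain the pointwise equation by regularization, integration by parts and a convergence result from [FFMMM].
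2. They blow up at $x_0$, using a stability lemma for nonlocal curvatures.
3. They analyse (3) by reflecting and comparing wedges, and compute the limit $s\to1$ with the coarea formula.

Dipierro, Maggi and Valdinoci [DMV] obtained asymptotic expansions of the angle. De Luca, Dipierro and Valdinoci [DDV] extended the law to two different anisotropic kernels. They proved, for kernels bounded below, that the angle in the present setting is neither $0$ nor $\pi$, a point left implicit in [MV]. They also reduced the angle equation to integrals with weight $\sin^s$, which improves stage 3. For stage 1 they refer to the proof in [MV], and they keep the $C^2$ assumption. The simplest earlier route that I know combines [MV] and [DDV]; see [V] for a survey.

What is new here is the proof, together with the removal of all smoothness assumptions on $K$.

- **The first variation is algebraic.** We vary the interface as a graph, which preserves volume exactly, and use that $J$ is quadratic in $1_E$. This removes the weak equation, the derivatives of $K$, the volume correction and the integration by parts.
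- **The blow-up involves no singular integral.** We centre it at interior points and scale by their distance from the wall. The kernel's singularity is discarded with the estimate already used for the first variation, so no stability lemma is needed.
- **One identity covers all angles.** The wall stays at distance $1$ in the limit, whatever the angle. The resulting identity (2) gives (3), (4) and the exclusion of $0$ and $\pi$ in a few lines each.

Truncating the kernel and the cancellation in Lemma 1 are standard; see [FFMMM, §6] and [MV, §§3–4]. I claim no novelty for the planar reduction or the weight $\sin^s$ in (4). No result from the references is used in the proof.

## 3. The Euler–Lagrange equation

Write $x=(x',x_n)$. For $F\subset\Omega$ and $\delta>0$, put

$$
q_F=1_{\Omega\setminus F}-1_F+\sigma1_{\Omega^c},\qquad K_\delta=K\,1_{\{|z|>\delta\}},\qquad h_F^\delta(x)=\int q_F(x+z)K_\delta(z)\,dz .
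$$

The kernel $K_\delta$ is bounded and integrable. Hence $h_F^\delta$, a convolution of an $L^1$ function with an $L^\infty$ function, is continuous.

For $u\in C^{1,\alpha}(\mathbb R^{n-1})$ with $\alpha\in(s,1)$, let $\Gamma_u$ be its graph and $G_u=\{y_n<u(y')\}$ its subgraph.

**Lemma 1.** *Let $x\in\Gamma_u$, and suppose that $F=G_u$ a.e. in a ball $B_\rho(x)\subset\Omega$. Then $h_F(x):=\lim_{\delta\to0}h_F^\delta(x)$ exists, and*

$$
|h_F(x)-h^\delta_F(x)|\le CM\delta^{\alpha-s}\qquad(0<\delta\le\rho),
$$

*where $M$ is the $\alpha$-Hölder seminorm of $\nabla u$ and $C=C(n,s,\alpha,\lambda)$.*

*Proof.* Let $\ell(z)=z_n-\nabla u(x')\cdot z'$ and $N=\{|\ell(z)|\le M|z'|^{1+\alpha}\}$. For a.e. $z\in B_\rho\setminus N$, Taylor's formula gives $q_F(x+z)=\operatorname{sgn}\ell(z)$. The odd function $K\operatorname{sgn}\ell$ has integral zero on every annulus centred at $0$. So for $0<\delta'<\delta\le\rho$,

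$$
|h_F^{\delta'}(x)-h_F^\delta(x)|\le2\int_{N\cap B_\delta}K\le4\lambda M\int_{\{|z'|<\delta\}}|z'|^{1+\alpha-n-s}\,dz'=CM\delta^{\alpha-s}.\qquad\square
$$

**Lemma 2.** *Let $E$ be critical, and suppose that $E=G_u$ a.e. in an open set $W\subset\Omega$, not necessarily connected. Then $h_E+g$ is constant on $\Gamma_u\cap W$.*

*Proof.* Let $D=\{x':(x',u(x'))\in W\}$, and take $\varphi\in C_c^\infty(D)$ with $\int\varphi=0$. Choose $\eta\in C_c^\infty(W)$ equal to $1$ on the part of $\Gamma_u$ over $\operatorname{spt}\varphi$. For small $|t|$, the map

$$
f_t(y)=y+t\varphi(y')\eta(y)e_n
$$

is a diffeomorphism supported in $W$. It sends $G_u$ to $G_{u_t}$, where $u_t=u+t\varphi$. Thus $E_t=f_t(E)$ equals $G_{u_t}$ a.e. in $W$, and

$$
1_{E_t}-1_E=1_{G_{u_t}}-1_{G_u}\quad\text{a.e. in }\mathbb R^n.
$$

In particular $|E_t|-|E|=t\int\varphi=0$, so the family $f_t$ is admissible.

Let $J_\delta$ be the energy with kernel $K_\delta$:

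$$
J_\delta(F)=\iint K_\delta(x-y)\,1_F(x)\,(1_\Omega+\sigma1_{\Omega^c}-1_F)(y)\,dx\,dy+\int_Fg .
$$

With $w=1_{E_{t+\tau}}-1_{E_t}$, expanding the product gives

$$
J_\delta(E_{t+\tau})-J_\delta(E_t)=\int w\,(h^\delta_{E_t}+g)-\iint K_\delta(x-y)\,w(x)w(y)\,dx\,dy .
$$

Here $w$ is the signed indicator of the region between the graphs of $u_t$ and $u_t+\tau\varphi$. The double integral is therefore at most $\|K_\delta\|_\infty\|\varphi\|_{L^1}^2\tau^2$ in absolute value. Since $h^\delta_{E_t}+g$ is continuous,

$$
\frac d{dt}J_\delta(E_t)=\int_D\varphi(x')\,(h^\delta_{E_t}+g)(x',u_t(x'))\,dx' .\tag{5}
$$

Now let $\delta\to0$. Monotone convergence in each interaction term gives $J_\delta(E_t)\to J(E_t)$. For small $|t|$ and $x'\in\operatorname{spt}\varphi$, the points $(x',u_t(x'))$ stay in a compact subset of $W$. By Lemma 1, the derivatives (5) thus converge uniformly in $t$. We may therefore differentiate the limit, and criticality gives

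$$
0=\frac d{dt}\Big|_{t=0}J(E_t)=\int_D\varphi(x')\,(h_E+g)(x',u(x'))\,dx' .
$$

This holds for every $\varphi\in C_c^\infty(D)$ with integral zero. Also $h_E$ is continuous on $\Gamma_u\cap W$, as a locally uniform limit of the $h_E^\delta$. Hence $h_E+g$ is constant there. $\square$

## 4. Proof of the theorem

### Part (a)

Choose coordinates with $x_0=0$, and a small ball $B$ centred at $0$, such that:

- $\Sigma\cap B\subset\Gamma_u$, where $u\in C^{1,\alpha}(\mathbb R^{n-1})$, $u(0)=0$, $\nabla u(0)=0$, and $|\nabla u(y')|<1$ for $y\in B$;
- $\Omega\cap B=\{b>0\}$, where $b\in C^1(B)$, $b(0)=0$, $\nabla b(0)=-\nu$, and $|\nabla b|<2$.

Put $a(y)=y_n-u(y')$. Then $q_E$ is locally constant on the open set

$$
U=\{y\in B:\ b(y)>0,\ a(y)\ne0\}.
$$

Take $x_k\in\Sigma$ with $x_k\to0$, and let $d_k=b(x_k)$, so that $d_k\to0^+$. For large $k$, the cylinder

$$
Z_k=x_k+\{|z'|<d_k/4,\ |z_n|<d_k/4\}
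$$

lies in $\Omega\cap B$, and $\Gamma_u$ cuts it into two connected pieces. The function $q_E$ is constant on each piece, and the two values differ because $x_k\in\Sigma$. After passing to a subsequence and, if necessary, reversing the last coordinate axis, we have

$$
q_E=\operatorname{sgn}a\quad\text{on }Z_k\setminus\Gamma_u,\quad\text{for all }k.\tag{6}
$$

By Lemma 2 with $W=\bigcup_kZ_k$, the sequence $h_E(x_k)$ is bounded. By Lemma 1, so is $h_E^{d_k/4}(x_k)$. Multiplying the latter by $d_k^s$ and changing variables, we get

$$
\int_{\{|z|>1/4\}}q_E(x_k+d_kz)\;d_k^{n+s}K(d_kz)\,dz\longrightarrow0.\tag{7}
$$

To find the limit of the integrand, fix $z$ with $z_n\ne0$. As $(k,t)\to(\infty,0^+)$, the mean value theorem gives

$$
a(x_k+tz)=t\,(z_n+o(1)),\qquad b(x_k+tz)=d_k-t\,(z\cdot\nu+o(1)).\tag{8}
$$

For large $k$, this has two consequences.

- If $z\cdot\nu>1$, then $x_k+d_kz\notin\Omega$, so $q_E(x_k+d_kz)=\sigma$.
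- If $z\cdot\nu<1$, the segment $\{x_k+tz:0<t\le d_k\}$ lies in $U$, so $q_E$ is constant on it. The segment starts in $Z_k$, so (6) gives $q_E(x_k+d_kz)=\operatorname{sgn}z_n$.

By (1), the integrand in (7) is dominated by $\lambda|z|^{-n-s}$. Hence

$$
\int_{\{|z|>1/4,\ z\cdot\nu<1\}}\operatorname{sgn}(z_n)K^*(z)\,dz+\sigma\int_{\{z\cdot\nu>1\}}K^*(z)\,dz=0 .
$$

Since $K^*$ is even, $\int_{\{|z|>1/4\}}\operatorname{sgn}(z_n)K^*(z)\,dz=0$. Subtracting this gives (2) with $e=e_n$.

It remains to identify the blow-up of $E$ at $0$. Suppose $z\cdot\nu<0$ and $z_n\ne0$. By (8), the segment argument now applies up to some $t_0>0$ independent of $k$. Thus $q_E(x_k+tz)=\operatorname{sgn}z_n$ for $0<t\le t_0$ and large $k$. For small $t>0$ we also have $tz\in U$, so letting $k\to\infty$ gives $q_E(tz)=\operatorname{sgn}z_n$. If instead $z\cdot\nu>0$, then $tz\notin\Omega$ for small $t>0$.

So $1_{E/t}\to1_{H\cap\{z_n<0\}}$ a.e., and hence in $L^1_{\rm loc}$. The limit $H\cap V$ determines $V$, because $1_V(-z)=1-1_V(z)$ a.e. This proves (a).

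### Part (b)

If $e=\pm\nu$, then (2) reads $(\sigma\mp1)\int_{\{z\cdot\nu>1\}}K^*=0$. Since $|\sigma|<1$ and $K^*$ is nonnegative, even and homogeneous, this forces $K^*=0$ a.e.

Now let $v\in H\cap\partial V$ and $d=-v\cdot\nu>0$. For a.e. $y$,

$$
\big(1_{(H\cap V)^c}-1_{H\cap V}-(1-\sigma)1_{H^c}\big)(y)=\operatorname{sgn}(y\cdot e)+\big(\sigma-\operatorname{sgn}(y\cdot e)\big)1_{H^c}(y).
$$

Integrate against $K^*(v-y)$. The first term on the right is odd about $v$, so its principal value vanishes. Substituting $y=v+d\,z$ in the second term shows that the left side of (3) is $d^{-s}$ times the left side of (2). This proves (3). It also shows that (2) and (3) are equivalent when $e\ne\pm\nu$.

### Part (c)

Choose new coordinates in which $\nu=(0,-1,0,\dots,0)$ and $e=(-\sin\theta,\cos\theta,0,\dots,0)$. By scaling, integrating $|z|^{-n-s}$ in $z_3,\dots,z_n$ gives a positive constant times $|(z_1,z_2)|^{-2-s}$.

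Write $(z_1,z_2)=-r(\cos t,\sin t)$. The region $z\cdot\nu>1$ becomes $0<t<\pi$, $r>1/\sin t$, and $z\cdot e=r\sin(\theta-t)$. Since $\int_{1/\sin t}^\infty r^{-1-s}\,dr=s^{-1}\sin^st$, equation (2) becomes

$$
\int_0^\pi\big(\sigma-\operatorname{sgn}(\theta-t)\big)\sin^st\,dt=0,
$$

which is (4).

The function $\Phi_s$ is a strictly increasing homeomorphism from $[0,\pi]$ onto $[-1,1]$, and $\Phi_s(\pi/2)=0$. This gives every assertion about $\theta(s,\sigma)=\Phi_s^{-1}(\sigma)$ for fixed $s$. As $s\to1^-$, the functions $\Phi_s$ converge uniformly to $\Phi_1=-\cos$. Therefore

$$
\big|\cos(\pi-\theta(s,\sigma))-\sigma\big|\le\|\Phi_1-\Phi_s\|_\infty\longrightarrow0 .
$$

This completes the proof. $\blacksquare$

## 5. Two by-products

**The pointwise Euler–Lagrange equation.** Apply the proof of Lemma 2 simultaneously in two disjoint graph patches, each with its own vertical direction, with $\int\varphi_1=1$ and $\int\varphi_2=-1$. Volume is again preserved, and the same computation shows that the two constants agree. So there is a single constant $c$ such that

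$$
\mathbf H^K_{\partial E}(x)-(1-\sigma)\int_{\Omega^c}K(x-y)\,dy+g(x)=c
$$

at every point of $\Sigma$ near which $\Sigma$ is a $C^{1,\alpha}$ hypersurface with $\alpha>s$. This is the pointwise equation of [MV, Theorem 1.3], now for measurable $K$ and continuous $g$.

**Monotonicity in $s$.** For $\theta\in(\pi/2,\pi)$,

$$
\frac{\Phi_s(\theta)}{1-\Phi_s(\theta)}=\frac{\int_{\pi/2}^\theta(\sin t/\sin\theta)^s\,dt}{\int_\theta^\pi(\sin t/\sin\theta)^s\,dt}.
$$

On the right, the numerator strictly increases with $s\in[0,1]$ and the denominator strictly decreases. Hence $\theta(s,\sigma)$ strictly decreases in $s$ when $\sigma\in(0,1)$, and

$$
\arccos(-\sigma)<\theta(s,\sigma)<\tfrac\pi2(1+\sigma)\qquad(0<s<1).
$$

Both inequalities reverse for $\sigma<0$, because $\Phi_s(\pi-\theta)=-\Phi_s(\theta)$. In [DMV], the comparison with $\arccos(-\sigma)$ is proved for $s$ near $0$ or $1$, and suggested for all $s$ on the basis of a plot.

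## References

[DDV] A. De Luca, S. Dipierro, E. Valdinoci, *Nonlocal capillarity for anisotropic kernels*, Math. Ann., doi:10.1007/s00208-023-02623-9; arXiv:2202.03823.

[DMV] S. Dipierro, F. Maggi, E. Valdinoci, *Asymptotic expansions of the contact angle in nonlocal capillarity problems*, J. Nonlinear Sci. 27 (2017); arXiv:1610.00075.

[FFMMM] A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, *Isoperimetry and stability properties of balls with respect to nonlocal energies*, Comm. Math. Phys. 336 (2015); arXiv:1403.0516.

[MV] F. Maggi, E. Valdinoci, *Capillarity problems with nonlocal surface tension energies*, Comm. Partial Differential Equations 42 (2017); arXiv:1606.08610.

[V] E. Valdinoci, *Towards a long-range theory of capillarity*, arXiv:2404.06705 (2024).
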